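\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\rex}{\textup{rex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\KL}{\textup{KL}}

\title{Parity and regular Tur\'an numbers of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rex(n,F)$ be the largest size of a regular $F$-free graph of order $n$. Tait and Timmons asked for which bipartite graphs $F$ this is within a constant factor of $\ex(n,F)$. We show that the two can differ by a power of $n$. There is a constant $c>0$ such that, for every $\epsilon>0$, some connected bipartite graph $F$ has $\rex(n,F)\geq n^{3/2+c}$ for large even $n$ and $\rex(n,F)\leq n^{3/2+\epsilon}$ for large odd $n$. We also show that such a gap requires both that $n$ is odd and that $F$ is not $2$-connected. In all other cases, a bipartite graph $F$ with a cycle satisfies $\rex(n,F)=\Omega(\ex(n,F)/\log n)$, and the logarithm can be removed when $\ex(n,F)$ has the order of a power of $n$.
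\end{abstract}

\section{Introduction}

The {\em Tur\'an number} $\ex(n,F)$ is the largest size of a graph of order $n$ with no subgraph isomorphic to $F$. Taking the same maximum over regular graphs gives the {\em regular Tur\'an number} $\rex(n,F)$. This paper concerns how much can be lost by insisting on regularity.

When $F$ is not bipartite, the answer may depend on the parity of $n$. For instance, $\rex(n,K_3)=n^2/4$ for even $n$, while $\rex(n,K_3)\leq n^2/5$ for odd $n$. The reason is that a triangle-free graph of minimum degree greater than $2n/5$ is bipartite \cite{A}, and a regular bipartite graph of positive degree has even order. Regular Tur\'an numbers of non-bipartite graphs were studied in \cite{CJK,CT,worm} and recently in \cite{NWX}. Gerbner, Patk\'os, Tuza, and Vizer \cite{worm} proved that for such graphs the loss is never more than a constant factor.

For bipartite $F$, Tait and Timmons \cite{TT} introduced the ratio
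\[
Q(F)=\limsup_{n\to\infty}\frac{\ex(n,F)}{\rex(n,F)}
\]
and asked when it is finite. The question is of interest when $F$ has a cycle, since a forest such as $K_{1,2}$ can have $Q(F)=\infty$ for trivial reasons. They proved finiteness for $C_4$, $K_{2,t}$, $K_{3,3}$, and $K_{s,t}$ with $t>s!$, and posed the cases $C_6$ and $C_{10}$ as a problem.

There are good reasons to expect that $Q(F)$ is finite whenever $F$ has a cycle. Erd\H{o}s and Simonovits \cite{ES} showed that a graph with $n^{1+\alpha}$ edges has an almost regular subgraph with $\Omega(m^{1+\alpha})$ edges on some large number $m$ of vertices. Chakraborti, Janzer, Methuku, and Montgomery \cite{CJMM} made this subgraph exactly regular. These results do not allow one to prescribe $m$, however. Our main theorem shows that the expectation is false, and that even the exponent of $\rex(n,F)$ can depend on the parity of $n$.

\begin{theorem}\label{main parity}
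There are an absolute constant $c>0$ and connected, $2$-degenerate bipartite graphs $F_1,F_2,\dots$ with the following property. For each fixed $r$ and all large $n$,
\[
\rex(n,F_r)\geq n^{3/2+c}\quad\mbox{if $n$ is even,}
\]
while
\[
\Omega(n^{3/2})\leq \rex(n,F_r)\leq O(n^{3/2+1/r})\quad\mbox{if $n$ is odd.}
\]
In particular, $Q(F_r)=\infty$ for every $r>1/c$.
\end{theorem}

The upper bound comes from a sparse analogue of Andr\'asfai's theorem. Results of this type were obtained by Allen, Keevash, Sudakov, and Verstra\"ete \cite{AKSV} when an odd cycle is among the forbidden graphs. Here the only forbidden graph is bipartite.

\begin{theorem}\label{main bipartite}
For every $r$ there is a constant $C$ such that every $F_r$-free graph with $n$ vertices and minimum degree at least $Cn^{1/2+1/r}$ is bipartite.
\end{theorem}

The graphs $F_r$ have cut vertices. Our next theorem shows that a polynomial gap needs both this and odd $n$. It makes no assumption about the growth of $\ex(n,F)$. Put $f(n)=\ex(n,F)/n$, and let $m(n)$ be the least positive integer $m$ with $f(m)\geq f(n)/16$.

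\begin{theorem}\label{main general}
Let $F$ be a bipartite graph containing a cycle. There is a constant $c_F>0$ such that, for all large $n$, if $n$ is even or $F$ is $2$-connected then
\[
\rex(n,F)\geq \frac{c_F\,\ex(n,F)}{1+\log_2(n/m(n))}.
\]
\end{theorem}

\begin{corollary}\label{main corollary}
Let $F$ be a bipartite graph containing a cycle. Let $n$ range over all integers if $F$ is $2$-connected, and over the even integers otherwise. Then
\begin{enumerate}[(a)]
\item $\rex(n,F)=\Omega(\ex(n,F)/\log n)$;
\item if $\ex(n,F)=\Theta(n^\alpha)$ for some $\alpha$, then $\rex(n,F)=\Theta(n^\alpha)$;
\item $\liminf_{n\to\infty}\ex(n,F)/\rex(n,F)<\infty$.
\end{enumerate}
\end{corollary}

Thus $Q(F)$ is finite for every $2$-connected bipartite graph whose Tur\'an number has the order of a power of $n$. This covers the graphs treated in \cite{TT} and, by \cite{benson,BS}, also $C_6$ and $C_{10}$.

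Two questions are left open. For the first, note that the logarithmic loss in passing to a regular subgraph of an arbitrary graph is unavoidable \cite{CJMM}. For the second, our constant $c$ is very small, and we have not tried to estimate it.

\begin{problem}
Is $Q(F)$ finite for every $2$-connected bipartite graph $F$?
\end{problem}

\begin{problem}
How large can $\gamma$ be if some bipartite graph $F$ with a cycle has $\rex(n,F)\leq n^{-\gamma}\ex(n,F)$ for all large odd $n$?
\end{problem}

Section \ref{preliminaries} describes the strategy and collects the results that we quote. Sections \ref{upper section} and \ref{lower section} study an auxiliary graph $H$. Theorems \ref{main parity} and \ref{main bipartite} are proved in Section \ref{parity section}. Theorem \ref{main general} is proved in Section \ref{general section}, which is independent of Sections \ref{upper section}--\ref{parity section}.

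\section{Preliminaries}\label{preliminaries}

The graph $F_r$ consists of two copies of a rooted bipartite graph $H$, with the roots joined by a path of odd length. We need two properties of $H$. The first is that $\ex(n,H)=O(n^{3/2})$. The second is that there are balanced bipartite graphs with polynomially more edges than this in which every copy of $H$ has its root on the same side. (In other words, prescribing the orientation of $H$ changes the extremal function. See \cite{FS} for background on this comparison between Tur\'an and Zarankiewicz numbers.)

The second property gives dense $F_r$-free graphs. The first implies that, in a graph of large minimum degree, every vertex has short paths to roots of copies of $H$. If the graph is $F_r$-free, then the parities of these paths give a proper $2$-coloring.

The upper bound on $\ex(n,H)$ uses a form of dependent random choice (see \cite{DRC}). It starts from a vertex that has the most partners of large codegree, and we do not control which side this vertex is on. For the lower bound, we take random vertices from a high power of a fixed graph and exclude a layered $2$-degenerate graph by an entropy argument. This scheme comes from OpenAI's counterexample to the degeneracy conjecture of Erd\H{o}s \cite{openai}, which uses a Hamming graph. The compactness counterexample in the same work also exploits the fact that the two sides of a bipartite graph may behave differently. We need an asymmetric host graph and a different entropy inequality, and we do not use any result of \cite{openai}.

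For Theorem \ref{main general}, we find an almost regular subgraph by Pyber's method of nested matchings \cite{pyber}. We then pass to an expander and sample its vertices with probabilities proportional to their degrees. Expander subgraphs and regularization by biased sampling are also used in \cite{CJMM0,CJMM}. The additional point here is that the number of vertices must be exactly prescribed.

Logarithms are natural unless a base is shown. We use the following case of the Erd\H{o}s--Simonovits regularization lemma, in the form given by Conlon, Janzer, and Lee.

\begin{theorem}[\cite{CJL,ES}]\label{regularization}
Let $C>0$ and let $n$ be large. Every graph with $n$ vertices and at least $Cn^{3/2}$ edges has a subgraph with $m\geq 1$ vertices and at least $\frac{2}{5}Cm^{3/2}$ edges whose maximum degree is at most $640$ times its minimum degree.
\end{theorem}

We write $\Ent$ for entropy and $\KL$ for relative entropy. If $X$ takes values in a specified finite set $\Omega$, then its {\em deficiency} given $W$ is
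\[
D(X\mid W)=\log|\Omega|-\Ent(X\mid W).
\]
This is the expected relative entropy of the conditional law of $X$ with respect to the uniform law. Conditioning on less can only decrease it. For sequences $x\in\Omega^m$ and $w\in\Lambda^m$, we put $D(x\mid w)=D(x_j\mid w_j)$, where $j$ is uniform in $[m]$. The following facts are standard (see \cite{cover}); the first is Jensen's inequality.

\begin{lemma}\label{entropy facts}
Let $\mu$ and $\nu$ be probability distributions on a finite set $\Omega$.
\begin{enumerate}[(a)]
\item If $g:\Omega\to[-\infty,\infty)$ is finite on the support of $\mu$, then $\E_\mu g\leq \KL(\mu\|\nu)+\log \E_\nu e^g$.
\item (Pinsker) For every $S\subseteq\Omega$, $|\mu(S)-\nu(S)|\leq\sqrt{\KL(\mu\|\nu)/2}$.
\item (Method of types) For fixed $w\in\Lambda^m$, the proportion of $x\in\Omega^m$ with $D(x\mid w)>R$ is at most $(m+1)^{|\Omega||\Lambda|}e^{-Rm}$.
\end{enumerate}
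\end{lemma}

The next four results are needed only in Section \ref{general section}. The norm of a matrix is its operator norm.

\begin{lemma}\label{tools}
\begin{enumerate}[(a)]
\item (Cheeger's inequality \cite{chung}) Let $G$ have no isolated vertices, and let $\textup{vol}(U)$ be the sum of the degrees in $U$. If $e(U,\overline U)\geq\phi\min\{\textup{vol}(U),\textup{vol}(\overline U)\}$ for all $U$, then the second largest eigenvalue of the normalized adjacency matrix is at most $1-\phi^2/2$.
\item (Matrix Chernoff bound \cite{tropp}) Let $Z_i$ be independent positive semidefinite matrices of order at most $n$, with $\|Z_i\|\leq R$ and $\|\sum\E Z_i\|\leq\mu$. For $0<\zeta\leq1$, the probability that $\|\sum Z_i\|>(1+\zeta)\mu$ is at most $n\exp(-\zeta^2\mu/(3R))$.
\item (Darroch \cite{darroch}) If a sum of independent indicator variables has an integer mean, then the mean is a most likely value.
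\item (Ore \cite{ore}) Let $G$ be bipartite with parts $A$ and $B$, and let $g$ be a nonnegative integer function on its vertices with $g(A)=g(B)$, where $g(S)=\sum_{v\in S}g(v)$. Then $G$ has a spanning subgraph with degrees $g$ if and only if $e(S,T)\geq g(S)+g(T)-g(B)$ for all $S\subseteq A$ and $T\subseteq B$.
\end{enumerate}
\end{lemma}

\section{The Tur\'an number of $H$}\label{upper section}

We first define an ordered graph $\Gamma$, and then let it branch at every step. Fix integers $t\geq2$ and $h\geq1$. Let $\mathcal T_0$ be a set of $t^{h+1}$ symbols, the {\em support} of a symbol $T$ being $\{T\}$. For $1\leq k\leq h+1$, let $\mathcal T_k$ consist of all pairs $T=\{T',T''\}$ of members of $\mathcal T_{k-1}$ with disjoint supports. The support of $T$ is the union of the supports of $T'$ and $T''$.

The vertices of $\Gamma$ are introduced in the following order, and each is listed with its earlier neighbors.
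\begin{enumerate}[(i)]
\item Two nonadjacent vertices $u$ and $p$.
\item For each $T\in\mathcal T_0$, a vertex $\ell_T$ adjacent to $p$.
\item For $k=1,\dots,h+1$ and each $T=\{T',T''\}\in\mathcal T_k$, three consecutive vertices: $y_T$ adjacent to $\ell_{T'}$ and $\ell_{T''}$; then $\ell_T$ adjacent to $y_T$ and $p$; then $z_T$ adjacent to $y_T$ and $u$.
\end{enumerate}
The graph $\Gamma$ is connected and bipartite, with one part formed by $u$, $p$, and the vertices $y_T$. Write its vertices in order as $x_0=u,x_1=p,x_2,\dots,x_s$.

For $N\geq2$, the vertices of $H_N$ are the sequences in $[N]^k$, $0\leq k\leq s$. A sequence of length $k$ is joined to its initial segment of length $j<k$ whenever $x_jx_k\in E(\Gamma)$. The {\em root} is the empty sequence. The initial segments of any sequence in $[N]^s$ span a copy of $\Gamma$. It follows that $H_N$ is connected, and it is clearly bipartite and $2$-degenerate. It contains $C_4$, because the vertices $z_T$ are repeated. Splitting the first coordinate into $b$ blocks shows that $H_{bN}$ contains $b$ copies of $H_N$ that share the root and are otherwise disjoint.

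\begin{lemma}\label{embedding lemma}
For all $t,h,N$ there is a constant $C$ such that the following holds. If $G$ has $n$ vertices, maximum degree $\Delta$, and average degree $d>0$, where $d^3\geq C\Delta n$, then $G$ contains $H_N$.
\end{lemma}
\begin{proof}
Set
\[
\eta=\frac{1}{4|V(H_N)|^2},\qquad C=\frac{64}{\eta^3},\qquad \lambda=\frac{4\Delta}{\eta^2d}.
\]
Then $d\geq C$ and $\lambda\geq1/\eta$. Call an ordered pair of vertices, not necessarily distinct, {\em heavy} if it has at least $\lambda$ common neighbors in $G$, and {\em light} otherwise.

Repeatedly delete a vertex $v$ if its current degree $\deg(v)$ is less than $d/4$, or if its current neighborhood contains more than $\eta\deg(v)^2$ light pairs. Deletions for the first reason remove fewer than $dn/4$ edges. In any other deletion, $\deg(v)$ is at most $4/(\eta d)$ times the number of light pairs in the neighborhood of $v$. Each light pair lies in fewer than $\lambda$ neighborhoods, so these deletions remove at most $4\lambda n^2/(\eta d)\leq dn/4$ edges. We are therefore left with a nonempty induced subgraph $G'$ from which nothing more can be deleted. From now on, $N(v)$ and $\deg(v)$ refer to $G'$.

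For $v\in V(G')$, let $S(v)$ be the set of $v'\in V(G')$ such that $(v,v')$ is heavy. Choose $v_0$ with $|S(v_0)|$ as large as possible, and put $S=S(v_0)$. Most pairs in any neighborhood are heavy, so $|S|\geq d/8$. By the choice of $v_0$, there are at most $n|S|$ heavy pairs in $V(G')$.

Call a pair {\em poor} if it has fewer than $\lambda$ common neighbors in $S$. Choose $v\in S$ uniformly, and then choose $a,a'\in N(v)$ uniformly and independently. The pair $(a,a')$ is light with probability at most $\eta$. A poor pair arises from fewer than $\lambda$ choices of $v$. Hence
\begin{equation}\label{poor}
\Pr[(a,a')\mbox{ is poor}]\leq\eta+\frac{\lambda n|S|}{|S|(d/4)^2}\leq2\eta.
\end{equation}
Next choose $y$ uniformly from $N(a)\cap N(a')\cap S$, which contains $v$. Let $\nu_v$ be the law of $(a,a',y)$ given $v$, and write $\nu_v(a\mid y)$ for the conditional probability of $a$ given $y$. We claim that
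\begin{equation}\label{spread}
\Pr[\nu_v(a\mid y)>\eta]\leq3\eta.
\end{equation}
Fix $v$. For each value of $y$, at most $1/\eta$ values of $a$ have $\nu_v(a\mid y)>\eta$. The probability that given values of $a$ and $y$ occur, with $(a,a')$ not poor, is at most $|N(y)\cap N(v)|/(\lambda\deg(v)^2)$. Since $\sum_y|N(y)\cap N(v)|\leq\Delta\deg(v)$, the total contribution is at most $\Delta/(\eta\lambda\deg(v))\leq\eta$. Together with (\ref{poor}), this proves (\ref{spread}).

We now construct a random homomorphism from $\Gamma$ to $G$, writing $X_x$ for the image of $x$. Let $X_u=v_0$, and let $X_p=v$ be uniform in $S$. For $T\in\mathcal T_0$, choose $X_{\ell_T}$ uniformly from $N(v)$. For $T=\{T',T''\}$, use fresh randomness to choose
\begin{itemize}
\item $X_{y_T}$ uniformly from $N(X_{\ell_{T'}})\cap N(X_{\ell_{T''}})\cap S$;
\item $X_{\ell_T}$ according to $\nu_v(\,\cdot\mid X_{y_T})$;
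\item $X_{z_T}$ uniformly from the common neighbors of $X_{y_T}$ and $v_0$ in $G$.
\end{itemize}
Condition on $v$. The vertex $X_{\ell_T}$ depends only on choices made at labels whose supports lie inside the support of $T$. So $X_{\ell_{T'}}$ and $X_{\ell_{T''}}$ are independent. By induction, $(X_{\ell_{T'}},X_{\ell_{T''}},X_{y_T})$ has law $\nu_v$, the pair $(X_{\ell_T},X_{y_T})$ has the law of $(a,y)$, and $X_{\ell_T}$ is uniform in $N(v)$. In particular, every step is well defined.

For $k\geq1$, let $\pi_k$ be the conditional probability, given the earlier images, of the image actually chosen for $x_k$. Then
\begin{equation}\label{atoms}
\Pr[\pi_k>\eta]\leq3\eta.
\end{equation}
For $p$ and for $\ell_T$ with $T\in\mathcal T_0$, this holds because $\pi_k\leq 8/d$. For $y_T$ it follows from (\ref{poor}), and for the remaining $\ell_T$ from (\ref{spread}). For $z_T$ it holds because $X_{y_T}\in S(v_0)$.

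Finally, map the root of $H_N$ to $v_0$, and map the other sequences one at a time in order of length. The image of a sequence of length $k$ is drawn afresh from the law of $X_{x_k}$ given that $X_{x_0},\dots,X_{x_{k-1}}$ are the images of its proper initial segments. The result is a homomorphism. By (\ref{atoms}), a given vertex has the same image as a given earlier vertex with probability at most $3\eta+\eta$. As $4\eta\binom{|V(H_N)|}{2}<1$, the homomorphism is injective with positive probability.
\end{proof}

Applying Lemma \ref{embedding lemma} to the subgraph given by Theorem \ref{regularization}, we obtain the following.

\begin{corollary}\label{upper corollary}
For all fixed $t,h,N$, we have $\ex(n,H_N)=O(n^{3/2})$.
\end{corollary}

\section{Avoiding one orientation of $H$}\label{lower section}

The goal of this section is the following theorem.

\begin{theorem}\label{one sided theorem}
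There are $t,h,N$ and $c_0>0$ such that, for all large $n$, there is a bipartite graph with parts $A$ and $B$ of size $n$, with at least $n^{3/2+c_0}$ edges, in which no copy of $H_N$ has its root in $A$.
\end{theorem}

Set
\[
q=256,\qquad \rho=\log q,\qquad t=14q^2+1.
\]
Let $K$ be an integer that is sufficiently large in terms of $q$ and $t$, and let $h=\lceil\log_2K\rceil$. Let $\mathcal P$ be the set of functions from $[K]$ to $[q]$, and let $\mathcal L=[K]\times[q]$. We say that $P\in\mathcal P$ is {\em incident} with $(i,v)\in\mathcal L$ if $P(i)=v$.

A {\em model} of $\Gamma$ is a family of jointly distributed random variables $X_x$, $x\in V(\Gamma)$, with two properties. The variables for $u$, $p$, and the $y_T$ take values in $\mathcal P$, and the others take values in $\mathcal L$. Variables at adjacent vertices are always incident.

Each incidence costs about $\rho$ in deficiency, so a vertex with two earlier neighbors costs about $2\rho$. The next lemma says that this budget cannot be met. Roughly, $y_T$ can save only about $\rho/K$, but it must spend about $q/(8K)$ to agree with $u$ in enough places to make room for $z_T$.

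\begin{lemma}\label{entropy lemma}
There is no model of $\Gamma$ such that
\begin{equation}\label{budget}
D(X_{x_k}\mid X_{x_0},\dots,X_{x_{k-1}})\leq2\rho\quad\mbox{for all }1\leq k\leq s.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that there is one. Write $U=X_u$, $P=X_p$, and $Y_T=X_{y_T}$. Since $\ell_T$ is adjacent to $p$, we have $X_{\ell_T}=(I_T,P(I_T))$ for a random index $I_T\in[K]$. Let $W_T$ be the list of variables that precede $\ell_T$ if $T\in\mathcal T_0$, and that precede $y_T$ otherwise. Put
\[
\beta_T=D(I_T\mid W_T)=\log K-\Ent(I_T\mid W_T),
\]
and for $T=\{T',T''\}$ put $\theta_T=\Pr[I_{T'}=I_{T''}]$. For $T\in\mathcal T_0$, (\ref{budget}) gives $\beta_T\leq\rho$. We will find a label in the last layer for which $\theta_T$ is very small.

\smallskip
\noindent{\em Step 1. For $T=\{T',T''\}$,}
\begin{equation}\label{step one}
\beta_T\leq2\rho\theta_T+2q^2/K.
\end{equation}
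Adding (\ref{budget}) for $y_T$ and for $\ell_T$ gives
\[
\Ent(Y_T,I_T\mid W_T)\geq K\rho+\log K-3\rho.
\]
The function $Y_T$ agrees with $P$ at $I_T$, $I_{T'}$, and $I_{T''}$, so
\[
\Ent(Y_T\mid I_T,W_T)\leq K\rho-\rho\,\E|\{I_T,I_{T'},I_{T''}\}|.
\]
Let $\sigma=\Pr[I_T\in\{I_{T'},I_{T''}\}]$. The last expectation is $3-\theta_T-\sigma$, and therefore $\beta_T\leq\rho\theta_T+\rho\sigma$. Now apply Lemma \ref{entropy facts}(a) conditionally on $W_T$, with $\nu$ uniform on $[K]$ and $g$ equal to $2\rho$ times the indicator of $\{I_{T'},I_{T''}\}$. This gives $2\rho\sigma\leq\beta_T+2q^2/K$, and (\ref{step one}) follows.

\smallskip
\noindent{\em Step 2. Suppose that $k\leq h$ and that $T_1,\dots,T_t\in\mathcal T_k$ have pairwise disjoint supports and satisfy $\beta_{T_i}\leq\beta$. Then some $T=\{T_i,T_j\}$ satisfies}
\begin{equation}\label{step two}
\theta_T\leq\frac{2\beta}{t-1}+\frac2K.
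\end{equation}
List the $T_i$ in their order of appearance in $\Gamma$. Then $W_{T_j}$ determines $I_{T_i}$ for $i<j$. By the chain rule, the law of $(I_{T_1},\dots,I_{T_t})$ has relative entropy at most $t\beta$ with respect to the uniform law $\nu$ on $[K]^t$. Let $g$ count the pairs of equal coordinates. As $K$ is large,
\[
\E_\nu e^g=1+\frac{e-1}{K}\binom t2+O_t(K^{-2})\leq1+\frac2K\binom t2.
\]
Lemma \ref{entropy facts}(a) gives $\E g\leq t\beta+\frac2K\binom t2$, and we obtain (\ref{step two}) by averaging.

\smallskip
\noindent{\em Step 3. There is a label $T=\{T',T''\}\in\mathcal T_{h+1}$ with}
\begin{equation}\label{step three}
\beta_{T'},\beta_{T''}\leq7q^2/K\qquad\mbox{and}\qquad\theta_T\leq3/K.
\end{equation}
Let $b_k=\rho2^{-k}+6q^2/K$. We claim that, for $0\leq k\leq h$, every set of $t^k$ symbols contains the support of some $T\in\mathcal T_k$ with $\beta_T\leq b_k$. This is true for $k=0$. Given $t^{k+1}$ symbols, split them into $t$ equal sets, apply the claim to each, and use Steps 2 and 1. We get $T\in\mathcal T_{k+1}$ with
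\[
\beta_T\leq\frac{4\rho b_k}{t-1}+\frac{4\rho+2q^2}{K}\leq\frac{b_k}{2}+\frac{3q^2}{K}=b_{k+1},
\]
which proves the claim. Since $b_h\leq7q^2/K$, splitting all of $\mathcal T_0$ into $t$ equal sets and applying Step 2 once more gives (\ref{step three}).

\smallskip
\noindent{\em Step 4. The contradiction.} Fix $T$ as in Step 3 and write $Y=Y_T$. Implicit constants below depend only on $q$. Given $W_T$, let $\nu$ be the uniform law on the functions that agree with $P$ on $J=\{I_{T'},I_{T''}\}$. The conditional law of $Y$ is supported on these functions. By (\ref{budget}), its expected relative entropy with respect to $\nu$ is
\begin{equation}\label{saving}
D(Y\mid W_T)-\rho\,\E|J|\leq\rho\theta_T\leq3\rho/K.
\end{equation}

Let $Z=|\{i:Y(i)=U(i)\}|$. Given the earlier variables, $X_{z_T}$ has at most $Z$ possible values. Thus $Z\geq1$, and (\ref{budget}) for $z_T$ implies that $\E\log(qZ/K)\geq0$. Apply Lemma \ref{entropy facts}(a) conditionally on $W_T$ with $g=\frac12\log(qZ/K)$. Using (\ref{saving}) and $\log x\leq x-1$, we find that
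\begin{equation}\label{tilt}
0\leq\frac{3\rho}{K}+\E\left[\E_\nu\sqrt{qZ/K}-1\right].
\end{equation}
Let $a=|\{i\in J:P(i)=U(i)\}|$. Under $\nu$, the variable $Z-a$ is binomial with parameters $K-|J|$ and $1/q$. So $\xi=qZ/K-1$ satisfies
\[
\E_\nu\xi\leq\frac{qa}{K},\qquad \E_\nu\xi^2\geq\frac{(K-2)(q-1)}{K^2},\qquad \E_\nu\xi^3=O(K^{-2}).
\]
By Taylor's theorem, $\sqrt{1+\xi}\leq1+\xi/2-\xi^2/8+\xi^3/16$ for all $\xi\geq-1$. Substituting into (\ref{tilt}) and multiplying by $K$ gives
\begin{equation}\label{final}
0\leq3\rho+\frac q2\,\E a-\frac{q-1}{8}+O(K^{-1}).
\end{equation}

It remains to bound $\E a$. By subadditivity of entropy,
\[
\sum_{i=1}^KD(P(i)\mid U)\leq D(P\mid U)\leq2\rho.
\]
Pinsker's inequality and concavity of the square root now give
\[
\frac1K\sum_{i=1}^K\Pr[P(i)=U(i)]\leq\frac1q+O(K^{-1/2}).
\]
Also $D(I_{T'}\mid U,P)\leq\beta_{T'}\leq7q^2/K$. A second use of Pinsker's inequality shows that $\Pr[P(I_{T'})=U(I_{T'})]\leq1/q+O(K^{-1/2})$, and the same holds for $T''$. Hence $\E a\leq2/q+O(K^{-1/2})$, and (\ref{final}) becomes
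\[
\frac{q-1}{8}\leq3\rho+1+O(K^{-1/2}).
\]
The left side exceeds $31$, while $3\rho+1<18$. This is a contradiction for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one sided theorem}]
Fix $K$ as above. The joint distributions of models form a compact set, on which the deficiencies are continuous. So there is an $\epsilon>0$ such that Lemma \ref{entropy lemma} remains true with $2\rho+2\epsilon$ in place of $2\rho$ in (\ref{budget}). Choose $N$ with $\epsilon N>(2\rho+\epsilon)s$.

Let $m=\lceil(\log n)/(2\rho+\epsilon)\rceil$. Take disjoint sets $A$ and $B$ of size $n$. Independently and uniformly, give each vertex of $A$ a label from $\mathcal P^m$ and each vertex of $B$ a label from $\mathcal L^m$. Join a vertex of $A$ to a vertex of $B$ if their labels are incident in all $m$ coordinates. Every degree is binomial with parameters $n$ and $q^{-m}$. By Chernoff's bound, with probability tending to $1$ the number of edges is at least
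\[
\tfrac12n^2q^{-m}\geq\tfrac{1}{2q}\,n^{2-\rho/(2\rho+\epsilon)}\geq n^{3/2+c_0},
\]
where $c_0=\epsilon/(8\rho+4\epsilon)$.

Given a list of at most $s$ vertices, regard their labels as one sequence $w$ of length $m$ over a product alphabet. Call a vertex outside the list {\em exceptional} if its label $x$ satisfies $D(x\mid w)>2\rho+2\epsilon$. By Lemma \ref{entropy facts}(c), the probability that some list has $N$ exceptional vertices is at most
\[
O(n^s)\left(2n\,m^{O(1)}e^{-(2\rho+2\epsilon)m}\right)^N\leq m^{O(1)}e^{((2\rho+\epsilon)s-\epsilon N)m}=o(1).
\]
Fix an outcome with at least $n^{3/2+c_0}$ edges in which no list has $N$ exceptional vertices.

Suppose that this graph contains a copy of $H_N$ with its root in $A$. Starting from the root, choose a sequence in $[N]^s$ one coordinate at a time. At each step there are $N$ distinct vertices to choose from, and we take one that is not exceptional for the list chosen so far. We obtain a copy of $\Gamma$ with $u$ in $A$. Since $\Gamma$ is connected, $p$ and all the $y_T$ are in $A$, and the other vertices are in $B$. Evaluating all the labels of this copy at one uniformly random coordinate $j\in[m]$ gives a model in which each deficiency in (\ref{budget}) is at most $2\rho+2\epsilon$. This contradicts the choice of $\epsilon$.
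\end{proof}

\section{The regular Tur\'an number of $F_r$}\label{parity section}

Fix $t,h,N$ as in Theorem \ref{one sided theorem}, and let $H=H_N$. Define $F_r$ by taking two disjoint copies of $H$ and joining their roots by a new path of length $2r+3$. This graph is connected, bipartite, and $2$-degenerate.

\medskip

\begin{proof}[Proof of Theorem \ref{main bipartite}]
Let $b=|V(F_r)|$. By Corollary \ref{upper corollary}, there is a $C_1\geq1$ with $\ex(m,H_{bN})\leq C_1m^{3/2}$ for all $m$. Let $C=4(C_1+2r+6)$, and let $G$ be an $F_r$-free graph with $n$ vertices and minimum degree $d\geq Cn^{1/2+1/r}$.

Let $R$ be the set of vertices that are the root of some copy of $H_{bN}$ in $G$. A vertex of $R$ is the root of $b$ otherwise disjoint copies of $H$, so it is the root of a copy that avoids any given set of fewer than $b$ other vertices. Any path of length $2r+3$ with both ends in $R$ could therefore be extended to a copy of $F_r$. Thus $G$ has no such path.

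Say that a vertex $v$ has {\em type $0$} if, for every set $X$ of at most $r+2$ other vertices, $G-X$ has paths from $v$ to $R$ of both of the lengths $r$ and $r+2$. Say that $v$ has {\em type $1$} if every such $G-X$ has a path from $v$ to $R$ of length $r+1$.

Adjacent vertices $v$ and $v'$ cannot have the same type. If both had type $0$, we could take a path of length $r$ from $v$ to $R$ avoiding $v'$, and then a path of length $r+2$ from $v'$ to $R$ avoiding the first path. If both had type $1$, we could do the same with two paths of length $r+1$. In either case, adding the edge $vv'$ gives a path of length $2r+3$ with both ends in $R$. To prove that $G$ is bipartite, it is now enough to show that every vertex has a type.

Suppose that $v$ has neither type, and let $X$ be the union of two sets that witness this. Then $|X|\leq2r+4$, so $G-X$ has minimum degree at least $d/2$. Let $B_j$ be the ball of radius $j$ about $v$ in $G-X$. For some $0\leq j<r$ we have $|B_{j+1}|\leq n^{1/r}|B_j|$. The set $B=B_{j+1}$ spans at least
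\[
\frac d4|B_j|\geq\frac C4\sqrt n\,|B|
\]
edges. The graph induced by $B\setminus R$ is $H_{bN}$-free, so it has at most $C_1\sqrt n\,|B|$ edges. Hence at least $(2r+6)|B|$ edges inside $B$ meet $R$. Choosing a random subset shows that there is a set $R_0\subseteq R\cap B$ with at least $(r+3)|B|$ edges between $R_0$ and $B\setminus R_0$. These edges contain a subgraph $G'$ of minimum degree at least $r+3$.

Take a shortest path in $G-X$ from $v$ to $V(G')$. It has length at most $r$, and only its last vertex is in $G'$. Extend it greedily inside $G'$ to a path $v=v_0,v_1,\dots,v_{r+2}$. The edges $v_rv_{r+1}$ and $v_{r+1}v_{r+2}$ belong to $G'$. So either $v_r,v_{r+2}\in R$ or $v_{r+1}\in R$. Both alternatives contradict the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main parity}]
A regular graph of odd order and positive degree is not bipartite. By Theorem \ref{main bipartite}, $\rex(n,F_r)=O(n^{3/2+1/r})$ for odd $n$. Since $F_r$ contains $C_4$, we also have $\rex(n,F_r)\geq\rex(n,C_4)=\Omega(n^{3/2})$ by \cite[Theorem 1.1]{TT}.

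In any copy of $F_r$ in a bipartite graph, the two roots lie in different parts. The graphs in Theorem \ref{one sided theorem} are therefore $F_r$-free, and so $\ex(n,F_r)=\Omega(n^{3/2+c_0})$. Corollary \ref{main corollary}(a) gives $\rex(n,F_r)\geq n^{3/2+c_0/2}$ for all large even $n$. We take $c=c_0/2$.
\end{proof}

\section{The regular Tur\'an number of a general bipartite graph}\label{general section}

Throughout this section, $F$ is a fixed bipartite graph containing a cycle, and $\Lambda(n)=1+\log_2(n/m(n))$. The usual deletion argument for a cycle of $F$ gives an $\epsilon>0$ such that $f(n)\geq n^{2\epsilon}$ for all large $n$. We first find an almost regular graph of the right degree. We then show that it has regular subgraphs of every even order in a wide range, and assemble these into a graph of order $n$.

\begin{lemma}\label{pyber lemma}
For large $n$, there are a component $F'$ of $F$, a number $\Delta\geq f(n)/(8\Lambda(n))$, and a bipartite $F'$-free graph with at most $n$ vertices, maximum degree at most $\Delta$, and average degree at least $\Delta/2$.
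\end{lemma}
\begin{proof}
In an extremal $F$-free graph, try to embed the components of $F$ disjointly, one after another. This must fail at some component $F'$, so deleting at most $|V(F)|$ vertices leaves an $F'$-free graph. Its average degree is at least $f(n)$, and so it has a bipartite subgraph of minimum degree at least $d=\lceil f(n)/4\rceil$. Call the parts $A$ and $B$, where $|A|\leq|B|$, and keep exactly $d$ edges at each vertex of $B$.

Let $B_1\subseteq B$ be a minimal nonempty set with $|N(B_1)|\leq|B_1|$. By minimality and Hall's theorem, there is a perfect matching $M_1$ between $B_1$ and $N(B_1)$. Remove $M_1$ and repeat the argument in the graph between $N(B_1)$ and $B_1$, in which every vertex of $B_1$ now has degree $d-1$. Continuing, we obtain edge-disjoint matchings $M_1,\dots,M_d$ with $V(M_1)\supseteq\dots\supseteq V(M_d)$.

Just before $M_j$ is removed, its vertex set spans $(d-j+1)|M_j|$ edges. For $j\leq\lceil d/2\rceil$ this gives $f(2|M_j|)\geq d/4\geq f(n)/16$, and so $m(n)\leq2|M_j|\leq n$. By the pigeonhole principle, some $\Delta\geq d/(2\Lambda(n))$ of these matchings have sizes within a factor $2$ of each other. Their union is the required graph.
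\end{proof}

\begin{lemma}\label{size lemma}
For all $0<\epsilon,\kappa<1$ there is a $c_1>0$ such that the following holds for large $n$. Let $G_0$ be a bipartite graph with at most $n$ vertices, maximum degree at most $\Delta$, and average degree at least $\Delta/2$, where $\Delta\geq n^\epsilon$. Then there is a real number $k_*\in[c_1\Delta,n/2]$ such that, for every integer $k\in[\kappa k_*,k_*]$ and every positive even $d\leq c_1\Delta$, the graph $G_0$ contains
\begin{enumerate}[(a)]
\item a $d$-regular subgraph with $k$ vertices in each part;
\item a subgraph with $k$ vertices in each part, in which one vertex of each part has degree $d/2$ and all other vertices have degree $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants in this proof depend only on $\epsilon$ and $\kappa$.

\smallskip
\noindent{\em Step 1. An expander.} Among the subgraphs of $G_0$ with at least two vertices, choose $G$ to maximize $\psi=e/(v\log v)$, where $v=|V(G)|$ and $e=|E(G)|$. Then $\psi\geq\Delta/(4\log n)$. Since $v\geq e/v=\psi\log v$, we have $v\geq n^{\epsilon/2}$ for large $n$. Thus $e/v\geq\delta$, where $\delta=\epsilon\Delta/8$. Deleting a vertex leaves at most $\psi(v-1)\log v=e-e/v$ edges, so $G$ has minimum degree at least $\delta$. If $|U|=j$ and $1\leq j\leq v/2$, then maximality gives
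\[
e(U,\overline U)\geq\psi\big(v\log v-j\log j-(v-j)\log(v-j)\big)\geq\psi j\log2\geq\frac{\Delta j}{6\log n}.
\]

Let $A$ and $B$ be the parts of $G$, and write $d_a$ for the degree of $a$ in $G$. Let $M$ be the $A\times B$ matrix with entry $1/\sqrt{d_ad_b}$ at each edge $ab$ and $0$ elsewhere. Its largest singular value is $1$, with unit singular vectors $x_a=\sqrt{d_a/e}$ and $y_b=\sqrt{d_b/e}$. By Lemma \ref{tools}(a),
\[
M=xy^T+E,\qquad\mbox{where }\|E\|\leq1-\gamma\mbox{ and }\gamma=\frac{1}{72\log^2n}.
\]
The rows and columns of $E$ are orthogonal projections of those of $M$, so each has squared length at most $1/\delta$. Put $k_*=e/\Delta$. Then $\delta^2/\Delta\leq k_*\leq n/2$.

\smallskip
\noindent{\em Step 2. Sampling.} Fix $k\in[\kappa k_*,k_*]$. Keep each vertex $z$ independently with probability $p_z=kd_z/e$, noting that $\kappa\epsilon/8\leq p_z\leq1$. Let $A'$ and $B'$ be the sets of kept vertices. Both have expected size $k$. By Lemma \ref{tools}(c), $|A'|=|B'|=k$ with probability at least $(n+1)^{-2}$.

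Give each edge $ab$ the weight $w_{ab}=e/(kd_ad_b)$. All weights are at most $w_*=\Delta/(\kappa\delta^2)=O(1/\Delta)$. The expected weight of the edges from a fixed $a\in A$ to $B'$ is $\sum_{b\sim a}p_bw_{ab}=1$, and similarly for $b\in B$. Let $\zeta=\Delta^{-1/3}$. By Hoeffding's inequality, all these sums lie in $[1-\zeta,1+\zeta]$ except with probability $n\exp(-\Omega(\Delta^{1/3}))$.

Let $D_A$ and $D_B$ be the diagonal matrices with entry $1/\sqrt{p_z}$ if $z$ is kept and $0$ otherwise. The matrix $(ED_B)(ED_B)^T$ is a sum of independent positive semidefinite matrices of norm $O(1/\Delta)$, one for each column, and its mean is $EE^T$. Lemma \ref{tools}(b) gives $\|ED_B\|^2\leq(1+\zeta)(1-\gamma)^2$, except with probability $n\exp(-\Omega(\Delta^{1/3}))$. The rows of $ED_B$ have squared length $O(1/\Delta)$. Conditioning on $B'$ and applying the same argument to the rows, we get
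\begin{equation}\label{norm}
\|D_AED_B\|\leq(1+\zeta)(1-\gamma)\leq1-\gamma/2,
\end{equation}
with a failure probability of the same form. These failure probabilities are $o(n^{-2})$. We may therefore fix an outcome with $|A'|=|B'|=k$ in which all the estimates hold.

On $A'\times B'$, the matrix $W=D_AMD_B$ has entries $w_{ab}$ at the edges, and $D_Axy^TD_B$ has all entries equal to $1/k$.

\smallskip
\noindent{\em Step 3. Ore's condition.} Let $S\subseteq A'$ and $T\subseteq B'$, and write $w(S,T)$ for the total weight between them. Put $\alpha=|S|/k$, $\beta=|T|/k$, and $\sigma=|S|+|T|-k$, and suppose that $\sigma\geq0$. The vectors $\mathbf s=\mathbf 1_S-\alpha\mathbf 1$ and $\mathbf t=\mathbf 1_T-\beta\mathbf 1$ are orthogonal to $\mathbf 1$. By (\ref{norm}) and the bounds on the row and column sums of $W$,
\[
w(S,T)-(1-3\zeta)\alpha\beta k\geq\mathbf s^TW\mathbf t\geq-(1-\gamma/2)k\sqrt{\alpha\beta(1-\alpha)(1-\beta)}.
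\]
As $(1-\alpha)(1-\beta)=\alpha\beta-\sigma/k$, the square root is at most $\alpha\beta-\sigma/(2k)$. Since $\zeta=o(\gamma)$, it follows that
\begin{equation}\label{cut}
w(S,T)\geq\frac\sigma4+\frac{\gamma|S||T|}{4k}.
\end{equation}

We also claim that $w(S,T)\geq1/4$ when $\sigma=0$ and both sets are nonempty. By symmetry, assume that $|S|\leq|T|$. If $|S|\geq2/\gamma$, the claim follows from (\ref{cut}). Otherwise $|B'\setminus T|=|S|<2/\gamma$, and any one vertex of $S$ sends weight at least $1-\zeta-2w_*/\gamma\geq1/4$ to $T$.

We have shown that $e(S,T)\geq\max\{\sigma,1\}/(4w_*)$ whenever $\sigma\geq0$ and $S,T\neq\emptyset$. Let $g$ be the degree function in (a) or (b), with any choice of the two special vertices in (b). Then $g(S)+g(T)-g(B')\leq d(\sigma+1/2)$. Moreover, $g(S)+g(T)-g(B')\leq0$ if $\sigma<0$ or if $S$ or $T$ is empty. So the condition of Lemma \ref{tools}(d) holds whenever $d\leq1/(6w_*)$. We may take $c_1=\kappa\epsilon^2/384$.
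\end{proof}

\begin{proof}[Proof of Theorem \ref{main general}]
Let $L$ be an odd integer greater than $|E(F)|$, and let $\kappa=1/(2L+2)$. Take $F'$, $\Delta$, and the graph $G_0$ given by Lemma \ref{pyber lemma}. For large $n$ we have $\Delta\geq n^\epsilon$, so Lemma \ref{size lemma} applies. Let $d$ be the largest even integer that is at most $c_1\Delta$, and let $k_0=\lceil\kappa k_*\rceil$. Then $(L+1)k_0\leq k_*\leq n/2$ for large $n$.

Every integer that is at least $k_0$ is a sum of integers in $[k_0,2k_0)$. Taking disjoint unions of graphs from Lemma \ref{size lemma}(a), we obtain a $d$-regular graph of every even order that is at least $2k_0$. These graphs are $F'$-free because $F'$ is connected, and so they are $F$-free. For even $n$ this gives $\rex(n,F)\geq dn/2=\Omega(\ex(n,F)/\Lambda(n))$.

Now let $n$ be odd and $F$ be $2$-connected, so that $F'=F$. Take $L$ copies of the graph from Lemma \ref{size lemma}(b) with $k=k_0$. Let $a_i$ and $b_i$ be the two vertices of degree $d/2$ in the $i$th copy, and identify $b_i$ with $a_{i+1}$ for every $i\in\mathbb Z_L$. The resulting graph is $d$-regular and has odd order $L(2k_0-1)$.

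A copy of $F$ in this graph would use no edge from one of the $L$ pieces. Once the edges of that piece are removed, every $2$-connected subgraph lies within a single piece. The pieces are $F$-free, and hence so is the whole graph. Finally, $n-L(2k_0-1)$ is even and at least $2k_0$. Adding a disjoint $d$-regular $F$-free graph of this order completes the construction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main corollary}]
Part (a) follows from $m(n)\geq1$. In part (b) we have $\alpha>1$, so $m(n)=\Omega(n)$. For part (c), recall that $f(n)/n^\epsilon\to\infty$. There are therefore infinitely many even $n$ at which this ratio is at least as large as at every smaller even number. For odd $m$ we have $f(m)\leq2f(m+1)$. So for these $n$ we have $f(m)\leq2f(n)(2m/n)^\epsilon$ for all $m\leq n$, and again $m(n)=\Omega(n)$.
\end{proof}

\end{document}
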